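\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{The number of spurious memories in the Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopfield network trained on random patterns has many stable states besides the patterns themselves. In 1986 Gardner calculated the expected number of these states by a saddle-point method, which gives an upper bound for a typical network. We prove that the bound is sharp at every load. With $N$ neurons and $\alpha N$ uniformly random binary patterns, the number of local minima is $\exp\{N\Sigma(\alpha)+o(N)\}$ with probability tending to one, where $\Sigma(\alpha)$ is explicit. All but an exponentially small fraction of these minima are nearly orthogonal to every pattern, and minima protected by barriers of order $N$ attain the same rate. The proof extends the conditioning method of McKenna and Wu from finitely many shared variables to order $N$ of them, and combines it with a two-replica inequality that we prove by hand for all $\alpha$.
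\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
The Hopfield model \cite{Hop} stores $P$ patterns from $\{-1,+1\}^N$ in an energy function and retrieves a pattern by flipping spins so as to lower the energy. Retrieval stops at a local minimum. Local minima unrelated to the patterns are called \emph{spurious memories}, and they are a basic obstacle to retrieval. In this paper we determine how many there are, to leading exponential order, when the patterns are random and $P/N\to\alpha\in(0,\infty)$.

\subsection{Expected vs.\ typical counts}
Let $\cN_N$ be the number of local minima. The growth rate of $\E\cN_N$ is the \emph{annealed complexity}. Gardner \cite{Gar} calculated it non-rigorously. The quantity that describes an actual network is the \emph{quenched complexity}, the limit in probability of $N^{-1}\log\cN_N$. It can be smaller, because rare realizations may dominate an expectation. To our knowledge, it had not been determined for any $\alpha>0$. The rigorous results that we know of produce exponentially many stable states at small load, without identifying the rate \cite{KP}.

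\subsection{Main contributions}
\begin{itemize}
\item \textbf{The quenched complexity at every load.} We prove that $N^{-1}\log\cN_N$ converges to Gardner's annealed exponent $\Sigma(\alpha)$ for all $\alpha\in(0,\infty)$, with exponentially small failure probability (Theorem~\ref{thm:main}). The patterns are binary, and all local minima are counted, including those correlated with the patterns.

\item \textbf{The structure of spurious memories.} We identify the energy of a typical local minimum and show that its overlap with every pattern vanishes. We also show that minima behind extensive barriers have the full complexity, so that Glauber dynamics mixes exponentially slowly at low temperature, whatever the load (Corollary~\ref{cor:structure}).

\item \textbf{Conditioning on many shared variables.} Given the $P$ overlaps of a configuration with the patterns, we show that its local fields behave, on the exponential scale, like independent Gaussian variables subject to a constraint on their sum (Theorem~\ref{thm:general}).

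\item \textbf{A two-replica inequality.} We show that orthogonal pairs dominate the second moment for every $\alpha$ (Proposition~\ref{prop:two}). The inequality degenerates as $\alpha\to0$, so it has to be proved analytically; no computer verification is used.
\end{itemize}

\subsection{Sketch of the general approach}
We start from the idea of McKenna and Wu \cite{MW}. In the Gaussian spin glasses that they study, the local fields of a fixed configuration are independent once a few shared Gaussian variables are known. The probability of being a local minimum is then a low-dimensional Laplace integral.

In the Hopfield model the shared variables are the overlaps $m\in\R^P$. Let $\xi_i\in\{-1,+1\}^P$ list the bits stored at neuron $i$. The configuration $(1,\dots,1)$ has $m=N^{-1}\sum_i\xi_i$, and it is a local minimum when $\xi_i\cdot m\ge P/N$ for all $i$. Suppose that $|m|^2=u$ and that all coordinates of $m$ are small. Given $m$, the variables $\xi_i\cdot m$ are close to independent $\mathsf N(u,u)$ variables, except that their average equals $u$ exactly. Thus the $P$ shared variables act only through $u$, which has the $\chi^2$ rate function
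\begin{equation}\label{eq:I}
I_\alpha(u)=\tfrac12\bigl(u-\alpha-\alpha\log(u/\alpha)\bigr).
\end{equation}
Write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function. Enforcing the average by an exponential tilt leads to
\begin{equation}\label{eq:var}
\Sigma(\alpha)=\sup_{u>\alpha}\inf_{h\in\R}f(u,h),\qquad
f(u,h)=\log\bigl(2\Phi(h)\bigr)+\frac12\Bigl(h-\frac{u-\alpha}{\sqrt u}\Bigr)^2-I_\alpha(u).
\end{equation}
Large coordinates of $m$ act as a symmetric external field, which turns out not to increase the exponent.

For the lower bound we count configurations whose local fields are essentially all above a small gap $\gamma>0$. The same conditioning applies to a pair of configurations, separately on the sites where they agree and where they disagree. The second moment method then finds the right number of such configurations with probability $e^{-o(N)}$. Concentration makes this probability close to one, and the gap allows us to find an exact local minimum near each of them.

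\subsection{Related work}

\subsubsection{Metastable states in the physics literature}
Tanaka and Edwards \cite{TE} and Bray and Moore \cite{BM} found the annealed complexity $0.1992$ of the Sherrington--Kirkpatrick (SK) model. Gardner \cite{Gar} treated the Hopfield model as a function of the Hamming distance from a pattern. The exponent $\Sigma(\alpha)$ is hers, at distance $N/2$, in a different parametrization. Later annealed calculations cover diluted networks \cite{TA} and orthogonally invariant couplings \cite{PP}. The mixture states and the thermodynamics of the model were analyzed by Amit, Gutfreund and Sompolinsky \cite{AGS}.

\subsubsection{The Hopfield model in the mathematics literature}
McEliece, Posner, Rodemich and Venkatesh \cite{MPRV} found the capacity for exact retrieval. Newman \cite{New} established energy barriers around the patterns at small positive load. The closest rigorous result to ours is that of Koml\'os and Paturi \cite{KP}, who extended Newman's description and obtained an exponential number of extraneous stable states at small load. Bruck and Roychowdhury \cite{BR} constructed special families of patterns with many spurious memories. The recent works \cite{Ali,CCM} concern the free energy, a different quantity from the one studied here.

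\subsubsection{Local optima of spin glasses}
Addario-Berry, Devroye, Lugosi and Oliveira \cite{ADLO} proved the annealed formula for the SK model. McKenna and Wu \cite{MW} obtained annealed formulas for a broad class of Gaussian spin glasses. Second moments for gapped states of SK-type models were studied by Minzer, Sah and Sawhney \cite{MSS} and by Dandi, Gamarnik and Zdeborov\'a \cite{DGZ}, with numerical verification of the resulting variational problems. We borrow from these two papers the plan of first producing approximately gapped states. Strengthening a second moment bound by concentration goes back to Frieze \cite{Fri}. The passage from gapped states to barriers and slow mixing is Sellke's argument for the SK model \cite{Sel}.

\subsection{Organization of the paper}
Section~\ref{sec:general} contains the conditioning theorem. Section~\ref{sec:upper} states the results on the Hopfield model and proves the upper bound. Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{app} collects the elementary estimates used in the two-replica inequality.

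\section{The general method}\label{sec:general}

\subsection{The general setting}
Let $\Xi$ be an $n\times P$ matrix of independent uniform signs, with rows $\xi_1,\dots,\xi_n$ and mean row $\bar\xi=n^{-1}\sum_i\xi_i$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. We condition on $\bar\xi$ and fix test vectors $u^1,\dots,u^d\in\R^P$, which may depend on $\bar\xi$. The centered local fields are
\[
X_i=\bigl((\xi_i-\bar\xi)\cdot u^j\bigr)_{j\le d}\in\R^d,\qquad\text{so that}\quad \sum_{i\le n}X_i=0 .
\]

\begin{thm}\label{thm:general}
Fix $d$ and $K$. Let $n\to\infty$ along any sequence of values of $P$, $\bar\xi$ and $u^1,\dots,u^d$ with $|u^j|\le K$ and $\max_j\|u^j\|_\infty\to0$. Put $\cO=\{\|\Xi\|\le K\sqrt n\}$.
\begin{enumerate}
\item[(a)] Let $X$ be centered Gaussian with covariance $(u^j\cdot u^l)_{j,l}$. Let $G:\R^d\to[0,1]$ be $K$-Lipschitz and let $|\lambda|\le K$; both may depend on $n$. For every $\delta>0$,
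\[
\E\Bigl[\one_\cO\prod_{i\le n}G(X_i)\,\Big|\,\bar\xi\Bigr]\le e^{o(n)}\bigl(\E[G(X)e^{\lambda\cdot X}]+\delta\bigr)^n .
\]
\item[(b)] Let $d=1$, $|u^1|^2\to s>0$ and $X\sim\mathsf N(0,s)$. Suppose that $\tau>0$ and $\lambda\in\R$ satisfy $\E[X\one_{X\ge-\tau}e^{\lambda X}]=0$, and put $c=\E[\one_{X\ge-\tau}e^{\lambda X}]$. For every $\eps>0$,
\[
\P\Bigl(\sum_{i\le n}(-\tau-X_i)_+\le\eps n\ \text{ or }\ \cO^c\,\Big|\,\bar\xi\Bigr)\ge c^ne^{-o(n)} .
\]
\end{enumerate}
\end{thm}

Since the sequences are arbitrary, both estimates are uniform. The law of the shared variables enters through the next lemma.

\begin{lem}\label{lem:chi}
Let $\zeta_1,\dots,\zeta_P$ be independent, each equal in law to $n^{-1/2}$ times a sum of $n$ uniform signs. Suppose that $n,N\to\infty$ and $P/N\to\alpha$, and put $U=N^{-1}\sum_\mu\zeta_\mu^2$. Locally uniformly in $u>0$, the probabilities $\P(U\ge u)$ for $u\ge\alpha$ and $\P(U\le u)$ for $u\le\alpha$ are at most $e^{-NI_\alpha(u)+o(N)}$. For fixed $u,\eps>0$,
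\[
\P\bigl(|U-u|\le\eps,\ \max_\mu|\zeta_\mu|\le\log N\bigr)\ge e^{-NI_\alpha(u)-o(N)} .
\]
\end{lem}

\begin{proof}
Put $\lambda=1-\alpha/u$. If $\lambda\ge0$, Gaussian linearization and $\cosh x\le e^{x^2/2}$ give $\E e^{\lambda\zeta^2/2}\le(1-\lambda)^{-1/2}$. If $\lambda<0$, the central limit theorem gives $\E e^{\lambda\zeta^2/2}\to(1-\lambda)^{-1/2}$. The upper bounds are the resulting Chernoff bounds. For the lower bound, tilt each $\zeta_\mu$ by $e^{\lambda\zeta^2/2}\one_{|\zeta|\le L}$. As $n\to\infty$ and then $L\to\infty$, the normalizing constant tends to $\sqrt{u/\alpha}$ and the tilted mean of $\zeta^2$ tends to $u/\alpha$. Apply the law of large numbers under the tilted measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
All probabilities are conditional on $\bar\xi$. Fix $\eps_1\in(0,1)$ and let $k=\lfloor(1-\eps_1)n\rfloor$. We reveal the rows in order. Let $\bar\xi^{(i)}=(n-i)^{-1}\sum_{l>i}\xi_l$ be the mean of the rows that remain after $i$ steps. Given the first $i-1$ rows, $\xi_i$ has independent entries and mean $\bar\xi^{(i-1)}$. Define
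\[
\widehat X_i=\bigl((\xi_i-\bar\xi^{(i-1)})\cdot u^j\bigr)_{j},\qquad D_i=\bigl((\bar\xi^{(i)}-\bar\xi)\cdot u^j\bigr)_{j}.
\]
Then
\begin{equation}\label{eq:D}
X_i=\widehat X_i+D_{i-1},\qquad D_i=-\frac1{n-i}\sum_{l\le i}X_l=-\sum_{l\le i}\frac{\widehat X_l}{n-l}.
\end{equation}
On $\cO$ we have
\begin{equation}\label{eq:onO}
|\bar\xi^{(i)}|\le K/\sqrt{\eps_1}\quad(i\le k),\qquad \sum_{i\le n}|X_i|^2\le dK^4n .
\end{equation}
Whenever $|\bar\xi^{(i-1)}|\le K/\sqrt{\eps_1}$, the vector $\widehat X_i$ is conditionally a sum of independent centered terms of size $o(1)$. Its covariance differs from $(u^j\cdot u^l)$ by at most $d\max_j\|u^j\|_\infty^2K^2/\eps_1=o(1)$, and it is uniformly sub-Gaussian by Hoeffding's inequality. So Lindeberg's theorem applies to $\widehat X_i$, uniformly in $i$ and in the past, with test functions of exponential growth.

\emph{Part (a).} Let $\cG_i$ be the event that $|\bar\xi^{(i)}|\le K/\sqrt{\eps_1}$ and $|D_i|\le n^{-1/4}$. It is determined by the first $i$ rows. Fix a matrix in $\cO$ and permute its rows uniformly. Then $(D_i)$ is a martingale, and $\E|D_k|^2\le dK^4/(\eps_1n)$ by \eqref{eq:onO}. By Doob's inequality, $\cG=\bigcap_{i\le k}\cG_i$ has probability at least $1/2$ for large $n$. The law of $\Xi$ and the integrand in (a) are invariant under row permutations. Inserting $\one_\cG$ therefore costs at most a factor $2$.

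Put $F(x)=G(x)e^{\lambda\cdot x}$. On $\cG$ we have $\sum_{i\le k}X_i=o(n)$ by \eqref{eq:D}, so
\[
\one_\cG\prod_{i\le n}G(X_i)\le e^{o(n)}\prod_{i\le k}\one_{\cG_{i-1}}F(X_i).
\]
On $\cG_{i-1}$, the conditional expectation of $F(X_i)$ is $\E F(X)+o(1)$. The product on the right thus has expectation at most $(\E F(X)+\delta)^k$. Replacing $k$ by $n$ costs at most $e^{(\eps_1n+1)|\log\delta|}$, and $\eps_1$ is arbitrary.

\emph{Part (b).} The number $\lambda$ minimizes $\lambda'\mapsto\E[\one_{X\ge-\tau}e^{\lambda'X}]$, so $c\le1$. Let $k'$ be the smaller of $k$ and the first $i$ with $|\bar\xi^{(i)}|>K/\sqrt{\eps_1}$. Define a measure $Q$ by reweighting the conditional law of each row $i\le k'$ by $c_i^{-1}\one\{\widehat X_i\ge-\tau\}e^{\lambda\widehat X_i}$, where $c_i$ normalizes. Uniformly, $c_i=c+o(1)$, and under $Q$ the conditional mean of $\widehat X_i$ is $o(1)$ and its variance is bounded.

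By \eqref{eq:D} and Doob's inequality, there is an event of $Q$-probability $1-o(1)$ on which
\[
\widehat X_i\ge-\tau\ \ (i\le k'),\qquad \sum_{i\le k'}\widehat X_i=o(n),\qquad \max_{i\le k'}|D_i|=o(1).
\]
The likelihood ratio on this event is $\prod_{i\le k'}c_ie^{-\lambda\widehat X_i}\ge c^ne^{-o(n)}$. So the event has $\P$-probability at least $c^ne^{-o(n)}$. On its intersection with $\cO$ we have $k'=k$, and $X_i\ge-\tau-o(1)$ for $i\le k$. Also $\sum_{i>k}|X_i|\le K^2\sqrt{n(\eps_1n+1)}$ by \eqref{eq:onO}. Taking $\eps_1$ small finishes the proof. \qed

\section{Application I: The expected number of local minima}\label{sec:upper}

\subsection{Setting and main results}
From now on $\Xi$ is an $N\times P$ matrix of independent uniform signs, whose columns are the patterns, and $P/N\to\alpha\in(0,\infty)$. For $\sigma\in\{-1,+1\}^N$, the overlap vector and the Hopfield energy are
\[
m(\sigma)=\frac1N\sum_{i\le N}\sigma_i\xi_i\in\R^P,\qquad H_N(\sigma)=-\frac N2|m(\sigma)|^2 .
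\]
If $\sigma^S$ is obtained by flipping the spins in $S$, then
\begin{equation}\label{eq:flip}
H_N(\sigma^S)-H_N(\sigma)=2\sum_{i\in S}\sigma_i\,\xi_i\cdot m(\sigma)-\frac2N\Bigl|\sum_{i\in S}\sigma_i\xi_i\Bigr|^2 .
\end{equation}
We call $\sigma$ a local minimum if no single flip lowers the energy, that is, if $\sigma_i\xi_i\cdot m(\sigma)\ge P/N$ for all $i$. Let $\cN_N$ be the number of local minima.

To describe the answer, put $r(h)=\phi(h)/\Phi(h)$ and $g(h)=h+r(h)$. The function $r$ is decreasing and convex, and $g'=1-rg\in(0,1)$ \cite{Sam}; thus $g$ increases from $0$ to $\infty$. Let $z_*\in(0.506,0.5061)$ solve $r(z_*)=z_*$. For $t\in(0,z_*)$, abbreviate $r=r(t)$ and $g=g(t)$, and set
\begin{equation}\label{eq:param}
\alpha(t)=tr\Bigl(\frac{r+t}{r-t}\Bigr)^2,\qquad s(t)=\frac rt\,\alpha(t).
\end{equation}
Both $t/r$ and $tr$ increase on $(0,z_*)$ (Lemma~\ref{lem:num}), so $\alpha(\cdot)$ is a continuous increasing bijection onto $(0,\infty)$.

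\begin{thm}[Complexity of the Hopfield model]\label{thm:main}
Let $\alpha\in(0,\infty)$, let $t$ solve $\alpha(t)=\alpha$, and put $s=s(t)$. The variational problem \eqref{eq:var} has the value
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha)=\log\bigl(2\Phi(t)\bigr)+\frac{r^2}2-I_\alpha(s)>0 .
\end{equation}
We have $N^{-1}\log\E\cN_N\to\Sigma(\alpha)$. Moreover, for every $\eps>0$ there is $c>0$ such that, for large $N$,
\[
\P\Bigl(\Bigl|\frac1N\log\cN_N-\Sigma(\alpha)\Bigr|>\eps\Bigr)\le e^{-cN}.
\]
\end{thm}

\begin{cor}\label{cor:structure}
For every $\alpha,\eps>0$ there is $c>0$ such that, for large $N$, the following hold with probability at least $1-e^{-cN}$.
\begin{enumerate}
\item All but a fraction $e^{-cN}$ of the local minima satisfy $\|m(\sigma)\|_\infty\le\eps$ and $|H_N(\sigma)/N+s/2|\le\eps$.
\item There are at least $e^{N(\Sigma(\alpha)-\eps)}$ local minima $\sigma$ such that every path of single flips from $\sigma$ to Hamming distance $\eps N$ reaches energy $H_N(\sigma)+cN$.
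\item At every inverse temperature at least $1/c$, Glauber dynamics for $H_N$ has mixing time at least $e^N$.
\end{enumerate}
\end{cor}

\begin{rem}[Small and large load]
Expanding \eqref{eq:param} and \eqref{eq:Sigma} at the two ends of $(0,z_*)$ gives
\[
\Sigma(\alpha)=\frac\alpha2\Bigl(\log\frac2{\pi\alpha}-1\Bigr)+o(\alpha)\quad(\alpha\to0),\qquad
\lim_{\alpha\to\infty}\Sigma(\alpha)=\log\bigl(2\Phi(z_*)\bigr)-\frac{z_*^2}2\approx0.1992 .
\]
The second value is the SK constant. Some intermediate values are as follows.
\[
\begin{array}{c|cccc}
t&0.1&0.2&0.3&0.4\\\hline
\alpha&0.127&0.458&1.548&7.94\\
\Sigma(\alpha)&0.070&0.110&0.142&0.171
\end{array}
\]
\end{rem}

Throughout, $K$ is a large constant for which $\cO=\{\|\Xi\|\le K\sqrt N\}$ satisfies $\P(\cO^c)\le e^{-N}$ for large $N$; see \cite[Section~4.4]{Ver}. On $\cO$ we have $|m(\sigma)|\le K$ for all $\sigma$. We put $\eta=N^{-1/5}$. Multiplying row $i$ by $\sigma_i$ preserves the law of $\Xi$ and the event $\cO$, so any one configuration can be taken to be $(1,\dots,1)$.

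\subsection{Establishing the variational formula}
Split $m(\sigma)$ into the part $w(\sigma)$ with coordinates larger than $\eta$ in absolute value, and the remainder. Let $u(\sigma)$ be the squared norm of the remainder. Let $f^+(u,h)$ be $f(u,h)$ with $\log(2\Phi(h))$ replaced by its positive part.

\begin{lem}\label{lem:upper}
Let $J\subset(0,\infty)$ be compact and let $h:J\to\R$ be continuous. The expected number of local minima with $u(\sigma)\in J$, counted on $\cO$, has exponential rate at most $\max_{u\in J}f^+(u,h(u))$. The rate is strictly smaller if $h>0$ on $J$ and we also require $|w(\sigma)|\ge\eps$, for a fixed $\eps>0$.
\end{lem}

\begin{proof}
Take $\sigma=(1,\dots,1)$ and let $\Lambda$ be the support of $w$. On $\cO$ we have $|\Lambda|\le K^2/\eta^2$, so the triple $(\Lambda,w,u)$ has $e^{o(N)}$ possible values. Fix one. Let $m'$ be the mean row of the columns outside $\Lambda$. A local minimum with this triple satisfies $|m'|^2=u$, $\|m'\|_\infty\le\eta$, and
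\[
Y_i+u+X_i\ge P/N\quad\text{for all }i,\qquad\text{where}\quad Y_i=\xi_i\cdot w,\quad X_i=\xi_i\cdot m'-u .
\]
We keep these conditions and the norm bound on the columns outside $\Lambda$. We discard the condition that the columns in $\Lambda$ have mean $w$. The $Y_i$ are then i.i.d., symmetric, and independent of the other columns. By Lemma~\ref{lem:chi}, $\P(|m'|^2=u)\le e^{-NI_\alpha(u)+o(N)}$.

Given $m'$, apply Theorem~\ref{thm:general}(a) with test vector $m'$ and
\[
G(x)=\E_Y\exp\{-L(P/N-Y-u-x)_+\},\qquad \lambda\sqrt u=h-\frac{u-\alpha}{\sqrt u},\qquad h=h(u).
\]
For $X\sim\mathsf N(0,u)$, uniformly in $u\in J$ and in the law of $Y$,
\[
\E[G(X)e^{\lambda X}]=e^{\lambda^2u/2}\,\E\,\Phi\bigl(h+Y/\sqrt u\bigr)+O(1/L)+o(1).
\]
The function $y\mapsto\Phi(h+y)+\Phi(h-y)$ is at most $1$ if $h\le0$. It is strictly decreasing in $|y|$ if $h>0$; this is also the source of the monotonicity in the external field in \cite{MW}. Hence $2\E\Phi(h+Y/\sqrt u)\le\max\{1,2\Phi(h)\}$. Multiplying by $2^N$ and letting $\delta\to0$ and $L\to\infty$ gives the first claim.

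For the second, $\E Y^2=|w|^2$ and $\E Y^4\le3|w|^4$. The Paley--Zygmund inequality gives $\P(|Y|\ge\eps/2)\ge3/16$, which makes the bound on $\E\Phi(h+Y/\sqrt u)$ uniformly strict.
\end{proof}

\subsection{Analyzing the variational formula}

\begin{prop}\label{prop:upper}
Formula \eqref{eq:Sigma} holds, and $\limsup N^{-1}\log\E\cN_N\le\Sigma(\alpha)$. For every $\eps>0$, the expected number of local minima with $\|m(\sigma)\|_\infty>\eps$ or $\bigl||m(\sigma)|^2-s\bigr|>\eps$ has rate strictly below $\Sigma(\alpha)$.
\end{prop}

\begin{proof}
The function $f(u,\cdot)$ is strictly convex. For $u>\alpha$, its minimizer $h_u$ solves $g(h_u)=(u-\alpha)/\sqrt u$ and increases with $u$. Differentiation gives
\[
\frac{d}{du}f(u,h_u)=\frac1{2\sqrt u}\Bigl(\frac\alpha u\,r(h_u)-h_u\Bigr).
\]
The bracket is strictly decreasing in $u$. It is positive at the point $u_0>\alpha$ where $h_{u_0}=0$, and negative for large $u$. So there is a unique maximizer $s>u_0$. With $t=h_s$, it satisfies $\alpha/s=t/r$ and $\sqrt s\,(1-t/r)=g$. These equations give $0<t<z_*$, \eqref{eq:param}, and the formula in \eqref{eq:Sigma}.

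Now choose the continuous function $h(u)$ as follows.
\begin{itemize}
\item For $u\le\alpha$, take $h(u)=(u-\alpha)/\sqrt u$. Then $f^+=-I_\alpha(u)\le0$.
\item For $\alpha\le u\le u_0$, take $h(u)=0$. Then $f^+=\frac\alpha2(\log\frac u\alpha+\frac\alpha u-1)$, which increases from $0$ to $f(u_0,0)$.
\item For $u\ge u_0$, take $h(u)=h_u\ge0$. Then $f^+=f(u,h_u)$.
\end{itemize}
Thus $\Sigma(\alpha)>0$, and $f^+(u,h(u))\le\Sigma(\alpha)$ with equality only at $u=s$.

The event $\cO^c$ contributes at most $2^Ne^{-N}$ to $\E\cN_N$. By Lemma~\ref{lem:chi} and a union bound over $\Lambda$, configurations with $u(\sigma)\le u_1$ contribute at most $1$ if $u_1$ is small enough. Lemma~\ref{lem:upper} on $[u_1,K^2]$ gives the upper bound. For the last claim, note that an exceptional minimum has either $u(\sigma)$ bounded away from $s$, or $u(\sigma)$ near $s$ and $|w(\sigma)|$ bounded away from $0$. Since $h(s)=t>0$, Lemma~\ref{lem:upper} gives a strict inequality in both cases.
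\end{proof}

\section{Application II: The typical number of local minima}\label{sec:lower}

\subsection{Setting and main results}
Let $h_2$ denote the binary entropy. The lower bound takes the following form.

\begin{prop}\label{prop:lower}
For every $\eps>0$ and all sufficiently small $\varrho>0$, there is $c>0$ such that the following holds with probability at least $1-e^{-cN}$ for large $N$. With $k=\lfloor\varrho N\rfloor$, at least $e^{N(\Sigma(\alpha)-\eps)}$ configurations $\sigma$ satisfy
\begin{equation}\label{eq:barrier}
H_N(\sigma^S)\ge H_N(\sigma)+cN\qquad\text{whenever }|S|=k .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:structure}]
If $\sigma$ satisfies \eqref{eq:barrier}, a minimizer of $H_N$ on the Hamming ball of radius $k$ about $\sigma$ lies at distance less than $k$ from $\sigma$. It is therefore a local minimum. Each configuration belongs to at most $e^{Nh_2(\varrho)}$ such balls, so $\cN_N\ge e^{N(\Sigma(\alpha)-\eps-h_2(\varrho))}$. Together with Proposition~\ref{prop:upper} and Markov's inequality, this proves the theorem and part (1).

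A path from one of these minima to distance $2k$ must meet the boundary of its ball, which proves part (2). For part (3), take $\varrho<1/2$. The ball has Gibbs mass at most $1/2$, because $H_N(-\sigma)=H_N(\sigma)$. At inverse temperature $b$, its boundary carries at most a fraction $2^Ne^{-bcN}$ of that mass. The bottleneck inequality \cite[Chapter~7]{LP} bounds the mixing time below by $\frac142^{-N}e^{bcN}$. Decreasing $c$ gives the statement.
\end{proof}

The main input for Proposition~\ref{prop:lower} is a deterministic inequality. For $t\in(0,z_*)$, put
\[
\beta=\frac tr,\qquad T=tr,\qquad R=r^2,\qquad \omega=\frac g{1-\beta},\qquad\theta=\beta\omega,\qquad\kappa=\theta+t .
\]
One checks that
\begin{equation}\label{eq:ident}
s(t)=\omega^2,\qquad\alpha(t)=\beta\omega^2=\kappa^2+T,\qquad\omega=\theta+g=\kappa+r,\qquad\frac\beta{1+\beta}=\frac tg .
\end{equation}
Let $\Phi_2(h;\rho)=\P(V\le h,V'\le h)$, where $V,V'$ are standard Gaussian with correlation $\rho$. For $q,\rho\in(-1,1)$ put
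\[
x_\pm=\frac{1\pm q}2,\qquad y_\pm=\frac{1\pm q}{1\pm\rho},
\]
and define
\begin{gather*}
\Psi_\pm(h)=x_\pm\log\frac{\Phi_2(h;\pm\rho)}{2x_\pm\Phi(t)^2}+\frac{y_\pm}2(\theta+h)^2-\omega(\theta+h)-\frac{\alpha(t)}2\log y_\pm+\omega\kappa-\frac{\kappa^2}2,\\
\Delta_t(q,\rho)=\inf_h\Psi_+(h)+\inf_h\Psi_-(h).
\end{gather*}

\begin{prop}[Two-replica inequality]\label{prop:two}
If $t\in(0,z_*)$ and $y_+,y_-\le1/\beta$, then $\Delta_t(q,\rho)\le-t^2\rho^2/200$.
\end{prop}

We prove it in Section~\ref{sec:two}.

\subsection{Establishing the moment formulas}
Fix a small $\gamma>0$. In this subsection and the next, $t$ solves $\alpha(t)=\alpha+\gamma$, and $s,\omega,\theta,\dots$ are the corresponding parameters. In particular $\theta\omega=\alpha+\gamma$. Put
\[
\Sigma_\gamma=\log\bigl(2\Phi(t)\bigr)+r^2/2-I_\alpha(s),
\]
which tends to $\Sigma(\alpha)>0$ as $\gamma\to0$. Enlarge $K$ so that $K^2>s+1$. Call $\sigma$ \emph{$\eps$-good} if $\cO$ holds and
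\begin{equation}\label{eq:good}
\bigl||m(\sigma)|^2-s\bigr|\le\eps,\qquad\|m(\sigma)\|_\infty\le\eta,\qquad\sum_i\bigl(\alpha+\gamma-\sigma_i\xi_i\cdot m(\sigma)\bigr)_+\le\eps N .
\end{equation}

\begin{lem}\label{lem:moments}
If $\gamma$ is small enough, there is a sequence $\eps_N\to0$ such that the number $Z$ of $\eps_N$-good configurations satisfies
\[
\E Z\ge e^{N\Sigma_\gamma-o(N)},\qquad \E Z^2\le e^{o(N)}(\E Z)^2 .
\]
\end{lem}

\begin{proof}
\emph{First moment.} Take $\sigma=(1,\dots,1)$. By Lemma~\ref{lem:chi}, with probability at least $e^{-NI_\alpha(s)-o(N)}$ we have $|m|^2=s+o(1)$ and $\|m\|_\infty\le\eta$. Apply Theorem~\ref{thm:general}(b) with test vector $m$, and with $\tau=s-\alpha-\gamma=\omega g$ and $\lambda=-r/\omega$. Under the tilt, $X/\omega$ is $\mathsf N(-r,1)$ conditioned to exceed $-g$. Its mean is $-r+r(g-r)=0$, where $r(g-r)=r(t)$ is the Mills ratio at $g-r=t$. The constant $c$ equals $e^{r^2/2}\Phi(t)$. So for each fixed $\eps$, the probability that $\sigma$ is $\eps$-good is at least
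\[
2^{-N}e^{N\Sigma_\gamma-o(N)}-\P(\cO^c).
\]
The last term is negligible, since $\Sigma_\gamma>0$. A diagonal argument provides $\eps_N$.

\emph{Second moment.} Choose $\eta_0\in(0,1)$ with $h_2(\eta_0/2)<\Sigma_\gamma$, and let $q=\sigma\cdot\sigma'/N$. Pairs with $|q|>1-\eta_0$ contribute at most $2e^{Nh_2(\eta_0/2)}\E Z\le(\E Z)^2$ to $\E Z^2$. It remains to show that the other pairs contribute at most $e^{2N\Sigma_\gamma+o(N)}$.

Take $\sigma=(1,\dots,1)$, let $A_\pm=\{i:\sigma'_i=\pm1\}$, and put $b_\pm=N^{-1}\sum_{i\in A_\pm}\xi_i$. The two overlap vectors are $m=b_++b_-$ and $m'=b_+-b_-$. If both configurations are good, then $b_+\cdot b_-=o(1)$ and $|b_+|^2+|b_-|^2=s+o(1)$. On $\cO$, the triple $(q,|b_+|^2,|b_-|^2)$ takes polynomially many values. So it suffices to treat one triple for each $N$, and we may pass to a subsequence on which $q$ converges and
\[
|b_\pm|^2\to s(1\pm\rho)/2,\qquad\text{hence}\quad m\cdot m'\to\rho s .
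\]
Summing the last condition of \eqref{eq:good} for both configurations over $A_\pm$ gives $|b_\pm|^2\ge x_\pm(\alpha+\gamma)-o(1)$. Hence $|\rho|<1$ and $y_\pm\le1/\beta$.

The number of pairs is $\exp\{N(\log2+h_2(x_+))+o(N)\}$. The blocks $A_\pm$ are independent. By Lemma~\ref{lem:chi}, the prescribed values of $|b_\pm|^2$ have probability at most $\exp\{-N\sum_\pm I_\alpha(s/y_\pm)+o(N)\}$.

Condition on $b_+$ and $b_-$. On $A_\pm$ use the test vectors $m/\omega$ and $\pm m'/\omega$. Their Gram matrix tends to the correlation matrix with off-diagonal entry $\pm\rho$. Their inner products with the mean row $b_\pm/x_\pm$ both tend to $\omega/y_\pm$. By \eqref{eq:good}, the total shortfall below $\theta$ of the inner products of the rows with the test vectors is $o(N)$. For any fixed $L$, the indicator of this event is at most $e^{o(N)}\prod_iG(X_i)$, where
\[
G(z)=\exp\Bigl\{-L\sum_{j=1,2}(\theta-\omega/y_\pm-z_j)_+\Bigr\}.
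\]
Apply Theorem~\ref{thm:general}(a) with both coordinates of $\lambda$ equal to $(\theta+h-\omega/y_\pm)/(1\pm\rho)$, and let $\delta\to0$ and $L\to\infty$. For every $h$, the conditional probability for the block $A_\pm$ has rate at most
\[
x_\pm\log\Phi_2(h;\pm\rho)+\frac{y_\pm}2\Bigl(\theta+h-\frac\omega{y_\pm}\Bigr)^2 .
\]
Add up the terms and use \eqref{eq:I}, \eqref{eq:ident} and $\alpha(t)=\alpha+\gamma$. The total rate is at most
\[
2\Sigma_\gamma+\Delta_t(q,\rho)+\frac\gamma2\log(y_+y_-).
\]
Since $y_+y_-\le\min\{(1-\rho^2)^{-1},\beta^{-2}\}$, we have $\log(y_+y_-)\le(2+4\log(1/\beta))\rho^2$. The parameters $t$ and $\beta$ have positive limits as $\gamma\to0$. By Proposition~\ref{prop:two}, the rate is at most $2\Sigma_\gamma$ when $\gamma$ is small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Choose $\gamma$ as in Lemma~\ref{lem:moments}, with $\Sigma_\gamma>\Sigma(\alpha)-\eps/2$. By the Paley--Zygmund inequality, the set of matrices $\mathcal A=\{Z\ge\E Z/2\}\subset\cO$ has probability $e^{-o(N)}$. Let $\mathsf d(\Xi)$ be the least number of rows of $\Xi$ that must be changed to reach $\mathcal A$. Changing one row changes $\mathsf d$ by at most $1$, so McDiarmid's inequality \cite{McD} bounds each tail of $\mathsf d-\E\mathsf d$ at level $x$ by $e^{-2x^2/N}$. The lower tail forces $\E\mathsf d=o(N)$. Hence, for each $\delta>0$, we have $\mathsf d\le\delta N$ outside an event of exponentially small probability.

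Suppose that $\Xi\in\cO$ differs from $\Xi'\in\mathcal A$ in at most $\delta N$ rows. Fix $\sigma$, and let $m,m'$ be its overlap vectors for the two matrices. Then $|m-m'|\le2K\sqrt\delta$. By the Cauchy--Schwarz inequality,
\[
\sum_i|\xi_i\cdot m-\xi_i'\cdot m'|\le\sum_i|\xi_i\cdot(m-m')|+\sum_i|(\xi_i-\xi_i')\cdot m'|\le4K^2\sqrt\delta\,N .
\]
So, for large $N$, at least $e^{N(\Sigma(\alpha)-\eps)}$ configurations satisfy
\begin{equation}\label{eq:approx}
\sum_i\bigl(\alpha+\gamma-\sigma_i\xi_i\cdot m(\sigma)\bigr)_+\le5K^2\sqrt\delta\,N .
\end{equation}

Next let $\varrho<1/2$ satisfy $h_2(\varrho)+\varrho\log2<I_\alpha(\alpha+\gamma/2)$. By Lemma~\ref{lem:chi} and a union bound, outside an event of exponentially small probability,
\[
\Bigl|\sum_{i\in S}\sigma_i\xi_i\Bigr|^2\le kN(\alpha+\gamma/2)\qquad\text{for all }\sigma\text{ and all }|S|=k .
\]
For $\sigma$ satisfying \eqref{eq:approx}, formula \eqref{eq:flip} now gives $H_N(\sigma^S)-H_N(\sigma)\ge\gamma k-10K^2\sqrt\delta\,N$. Choosing $\delta$ small in terms of $\gamma$ and $\varrho$ proves \eqref{eq:barrier}. \qed

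\subsection{Analyzing the two-replica formula}\label{sec:two}
We prove Proposition~\ref{prop:two}. Here $\alpha$ stands for $\alpha(t)$. Sums run over the two signs, and we drop the subscript $\pm$ inside sums. The symmetry $(q,\rho)\mapsto(-q,-\rho)$ lets us assume $\rho\ge0$. Put
\[
a_\pm=\omega\Bigl(\frac1{y_\pm}-1\Bigr)=\pm\frac{\omega(\rho-q)}{1\pm q},\qquad
S=\sum y|a|=\frac{2\omega|\rho-q|}{1-\rho^2},\qquad\varsigma=\operatorname{sign}(\rho-q).
\]
Then
\begin{equation}\label{eq:y}
\sum(y-1)=\frac{\varsigma\rho S}\omega,\qquad\frac\alpha2(y_\pm-1-\log y_\pm)\le\frac t{2g}\,y_\pm a_\pm^2 .
\end{equation}
For the inequality, note that $y-1-\log y$ is at most $(y-1)^2/(2y)$ when $y\le1$. When $1\le y\le1/\beta$, it is at most $(y-1)^2/(y+1)\le(y-1)^2/((1+\beta)y)$. Now use \eqref{eq:ident}.

Define
\[
\nu(h;\rho)=h+\frac{1+\rho}2\,\partial_h\log\Phi_2(h;\rho).
\]
Then $\Psi_\pm'(h)=y_\pm(\nu(h;\pm\rho)-g-a_\pm)$. Since $\Phi_2(\cdot\,;\pm\rho)$ is log-concave, $\Psi_\pm''\le y_\pm$. For every $h$, therefore,
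\begin{equation}\label{eq:tangent}
\inf\Psi_\pm\le\Psi_\pm(h)-\frac{y_\pm}2\bigl(a_\pm+g-\nu(h;\pm\rho)\bigr)^2 .
\end{equation}
We use two choices of $h$. To state the resulting bounds, put
\begin{gather*}
W=\frac{\E e^{2t|V|}}{(\E e^{t|V|})^2}-1,\qquad F(\rho)=\frac{\Phi_2(t;\rho)}{\Phi(t)^2},\qquad M=\sum_\pm x_\pm\log\frac{2x_\pm}{F(\pm\rho)} .
\end{gather*}
Plackett's formula for the derivative in the correlation gives
\begin{equation}\label{eq:F}
F'(\rho)=R\mu(\rho),\qquad\mu(\rho)=\frac{e^{t^2\rho/(1+\rho)}}{\sqrt{1-\rho^2}},\qquad -1<\rho<1 .
\end{equation}

\begin{lem}\label{lem:refs}
There are numbers $d_\pm$ with $\pm d_\pm\le g\rho$, and numbers $d_\pm'$ with $\pm d'_\pm\ge0$, such that
\begin{align}
-\Delta_t&\ge-\rho^2W+\frac{\varsigma\beta g\rho S}2+\sum\frac y2\Bigl[(a-d)^2-\frac tg\,a^2\Bigr],\label{eq:refA}\\
-\Delta_t&\ge M+\frac{\varsigma T\rho S}{2\omega}+\sum\frac y2\Bigl[(a-d')^2-\frac tg\,a^2\Bigr].\label{eq:refB}
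\end{align}
\end{lem}

\begin{proof}
\emph{First choice: $h_\pm=t(1\pm\rho)$.} Let $Z_\pm=e^{t^2(1\pm\rho)}\Phi_2(h_\pm;\pm\rho)$. Since $y_\pm h_\pm=2tx_\pm$ and $\theta^2=\alpha\beta$,
\[
\sum\Psi(h)=\sum x\log\frac{Z}{2xe^{t^2}\Phi(t)^2}+\frac\alpha2\sum\bigl[\beta(y-1)-\log y\bigr].
\]
For $V,V'$ of correlation $\rho$, we have $\E e^{t|V|+t|V'|}=2(Z_++Z_-)$ and $\E e^{t|V|}=2e^{t^2/2}\Phi(t)$. By Jensen's inequality, the first sum is at most $\log\bigl(\E e^{t|V|+t|V'|}/(\E e^{t|V|})^2\bigr)$. The Hermite expansion of an even function has only even terms, so this is at most $\rho^2W$. Using \eqref{eq:y}, \eqref{eq:tangent} and $\alpha(1-\beta)/\omega=\beta g$, we obtain \eqref{eq:refA} with $d_\pm=\nu(h_\pm;\pm\rho)-g$.

To bound $d_\pm$, observe that
\[
\frac12\partial_h\log\Phi_2=r(h)\,\frac{\P(V'\le h\mid V=h)}{\P(V'\le h\mid V\le h)} .
\]
The ratio is at most $1$ for nonnegative correlation and at least $1$ for nonpositive correlation. Since $r(\cdot)$ decreases, $\nu(h_+;\rho)\le(1+\rho)g$ and $\nu(h_-;-\rho)\ge(1-\rho)g$.

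\emph{Second choice: $h_\pm=t$.} Now $\sum\Psi(t)=-M+\frac{\kappa^2}2\sum(y-1)-\frac\alpha2\sum\log y$. Using $\alpha-\kappa^2=T$, \eqref{eq:y} and \eqref{eq:tangent}, we obtain \eqref{eq:refB} with $d'_\pm=\nu(t;\pm\rho)-g$.

To find the signs, define on $(-1,1]$
\[
p(\rho)=\frac1{\Phi(t)}\,\Phi\Bigl(t\sqrt{\tfrac{1-\rho}{1+\rho}}\Bigr),\qquad\Gamma(\rho)=(1+\rho)p(\rho)-F(\rho).
\]
Then $\nu(t;\cdot)-g=r\Gamma/F$ and $\Gamma(0)=\Gamma(1)=0$. Differentiation gives $(1+\rho)p'=-T\mu$, so $\Gamma'=p-(R+T)\mu$. On $[0,1)$ this derivative decreases, so $\Gamma\ge0$ there. On $(-1,0]$ we have $p\ge1$ and $\mu\le(1-\rho^2)^{-1/2}$. Since $R+T\le2/\pi$ by Lemma~\ref{lem:num}, it follows that $\Gamma(-\rho)\le-\rho+\frac2\pi\arcsin\rho\le0$ for $\rho\ge0$.
\end{proof}

We will use two estimates from Appendix~\ref{app}:
\begin{gather}
\min\Bigl\{\frac{\beta^2(3-\beta)g^2}8,\ \beta Tg^2\Bigl(1-\frac{2T}{1+\beta}\Bigr)\Bigr\}\ge W+\frac{t^2}{100},\label{eq:W}\\
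M\ge0.27\,T\rho^2\qquad\text{if}\quad q\ge\rho-0.107\rho(1-\rho^2).\label{eq:M}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Put $\ell=g\rho$. If $q\le\rho$, then $a_+\ge0\ge a_-$ and $y_-\ge1$. In this situation,
\begin{equation}\label{eq:order}
|a_-|\le\ell\quad\Longrightarrow\quad a_+\le|a_-| ,
\end{equation}
because $|a_-|\le\omega\rho$ is equivalent to $q\ge0$.

\emph{Case 1: $q\le\rho$ and $S\ge2T\ell$.} By \eqref{eq:refA},
\[
-\Delta_t\ge-\rho^2W+\frac12\sum y\,\chi(|a|),\qquad\chi(z)=(z-\ell)_+^2+\beta\ell z-\frac{\beta z^2}{1+\beta}.
\]
On $[0,\ell]$, the function $\chi$ is concave and nonnegative. On $[\ell,\infty)$, minimizing the quadratic gives $\chi\ge\beta^2(3-\beta)\ell^2/4$. Also
\[
\chi(2T\ell)=2\beta T\ell^2\Bigl(1-\frac{2T}{1+\beta}\Bigr).
\]
If $|a_-|\ge2T\ell$, then $\sum y\chi(|a|)\ge\chi(|a_-|)$, and this is at least the smaller of the last two quantities. If $|a_-|<2T\ell$, then \eqref{eq:order} gives
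\[
\sum y\chi(|a|)\ge S\beta\Bigl(\ell-\frac{2T\ell}{1+\beta}\Bigr)\ge\chi(2T\ell).
\]
In both cases \eqref{eq:W} yields $-\Delta_t\ge t^2\rho^2/100$.

\emph{Case 2: $q\le\rho$ and $S<2T\ell$.} Here $|a_-|\le S$, so $\sum ya^2\le S^2$ by \eqref{eq:order}. By \eqref{eq:refB} and Lemma~\ref{lem:num},
\[
-\Delta_t\ge M-2T^2tg\,\rho^2\ge M-0.263\,T\rho^2 .
\]
Moreover $\rho-q=S(1-\rho^2)/(2\omega)\le t(r-t)\rho(1-\rho^2)$, and $t(r-t)\le0.107$. So \eqref{eq:M} applies, and $-\Delta_t\ge0.007\,T\rho^2$.

\emph{Case 3: $q>\rho$.} Now $a_\pm d'_\pm\le0$, so $(a-d')^2\ge a^2$. Also $\sum y\le2$ by \eqref{eq:y}. By \eqref{eq:refB},
\[
-\Delta_t\ge M+\sum\frac y2\Bigl[\frac{a^2}{1+\beta}-\frac{T\rho|a|}\omega\Bigr]\ge M-\frac{(1+\beta)T^2\rho^2}{4\omega^2}.
\]
Since $\omega^2\ge g^2\ge2/\pi$ and $T<0.2562$, the last term is at most $0.21\,T\rho^2$. Again \eqref{eq:M} gives $-\Delta_t\ge0.007\,T\rho^2$.

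As $T\ge t^2$, the proposition follows in all cases.
\end{proof}

\appendix
\section{Elementary estimates}\label{app}

Throughout, $t\in(0,z_*)$ and $r_0=r(0)=\sqrt{2/\pi}$. Since $r'=-rg$ and $r$ is convex, the product $rg$ decreases. Hence, for $h\ge0$,
\begin{equation}\label{eq:lin}
r(h)\ge r_0-\frac2\pi h,\qquad g(h)\ge r_0+\Bigl(1-\frac2\pi\Bigr)h .
\end{equation}

\begin{lem}\label{lem:num}
The function $T$ increases with $t$, and
\begin{gather*}
T<0.2562,\qquad tg<0.5123,\qquad\tfrac12<R+T\le\tfrac2\pi,\qquad t(r-t)\le0.107,\\
0.636-2.02\,T\le R\le\tfrac2\pi(1-2T).
\end{gather*}
Moreover, \eqref{eq:W} holds.
\end{lem}

\begin{proof}
We have $tg\le2z_*^2<0.5123$, so $T'=r(1-tg)>0$ and $T\le z_*^2<0.2562$. The quantity $R+T=rg$ decreases from $2/\pi$ to $2z_*^2>1/2$. Therefore $r\le r_0-t/2$, and $t(r-t)\le r_0^2/6<0.107$.

By \eqref{eq:lin}, $R\ge2/\pi-1.016\,t$. Since $t=T/r\le T/0.506$, the lower bound on $R$ follows. For the upper bound, \eqref{eq:lin} gives
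\[
\Bigl(R+\frac4\pi T\Bigr)'=r\Bigl[\frac4\pi-2g\Bigl(r+\frac2\pi t\Bigr)\Bigr]\le r\Bigl[\frac4\pi-2r_0^2\Bigr]=0 .
\]

The second derivative of $\log\E e^{h|V|}$ is $g'(h)=1-r(h)g(h)$. By \eqref{eq:lin}, it is at most $0.3634+0.2181h+0.2314h^2$ for $0\le h\le2z_*$. Thus
\[
\log(1+W)=\int_0^t\!\!\int_0^tg'(h+h')\,dh\,dh'\le t^2(0.3634+0.355\,t)\le0.14 .
\]
Using $e^x-1\le x(1+0.53x)$ on $[0,0.14]$, we get $W\le t^2(0.364+0.44\,t)$.

We compare this with the two terms in \eqref{eq:W}. Since $\beta g=t(1+\beta)$ and $\beta\ge1.25\,t$,
\[
\frac{\beta^2(3-\beta)g^2}8\ge\frac{t^2(3+5\beta)}8\ge t^2(0.375+0.78\,t).
\]
Next, $\beta T=t^2$ and $2T/(1+\beta)=2TR/(T+R)\le1/\pi$. By \eqref{eq:lin},
\[
\beta Tg^2\Bigl(1-\frac{2T}{1+\beta}\Bigr)\ge t^2(0.43+0.39\,t).
\]
Both bounds exceed $t^2(0.374+0.44\,t)$ on $(0,z_*)$.
\end{proof}

\begin{lem}
For $0\le\rho<1$, the bound \eqref{eq:M} holds.
\end{lem}

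\begin{proof}
Write $F_\pm=F(\pm\rho)$. By \eqref{eq:F}, $F_\pm=1\pm R\int_0^\rho\mu(\pm u)\,du$.

\emph{The range $\rho\le\sqrt3/2$.} For $0\le u<1$, the inequalities $e^x-1\le x/(1-x)$ and $x/(1+x)\le1-e^{-x}\le x$ give
\[
0\le e^{t^2u/(1+u)}-1\le\frac{t^2u}{1+u-t^2u}\le\frac{t^2u}{1-u+t^2u}\le1-e^{-t^2u/(1-u)}\le\frac{t^2u}{1-u}.
\]
Consequently $F_++F_-\ge2$, and $q_0:=(F_+-F_-)/(F_++F_-)\le R\arcsin\rho$. Also
\[
\log\frac{F_++F_-}2\le\frac{T^2}2\int_0^\rho\Bigl(u+\frac u{1-u}\Bigr)\frac{du}{\sqrt{1-u^2}}\le1.46\,T^2\rho^2 .
\]
Indeed, the integral divided by $\rho^2$ increases with $\rho$, and at $\rho=\sqrt3/2$ the integral equals $\frac32+\sqrt3-\frac\pi3<2.19$.

The quantity $M+\log\frac{F_++F_-}2$ is the relative entropy between the laws on $\{\pm1\}$ with means $q$ and $q_0$. By Pinsker's inequality it is at least $(q-q_0)^2/2$. Moreover,
\[
q-q_0\ge\rho\Bigl[1-0.107(1-\rho^2)-R\,\frac{\arcsin\rho}\rho\Bigr].
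\]
The bracket is concave in $\rho^2$. By Lemma~\ref{lem:num}, it is at least $0.256+1.27\,T$ at $\rho=0$, and at least $0.203+1.53\,T$ at $\rho=\sqrt3/2$. Both exceed $0.2+1.48\,T$. Therefore
\[
M\ge\bigl(0.02+0.296\,T-0.365\,T^2\bigr)\rho^2\ge0.27\,T\rho^2,
\]
where the last step uses $T<0.2562$.

\emph{The range $\rho\ge\sqrt3/2$.} Write $\rho=\cos\vartheta$ with $\vartheta\le\pi/6$, and $\Phi=\Phi(t)$. We have $F(1)=1/\Phi$ and $F(-1)=(2\Phi-1)/\Phi^2$. By \eqref{eq:F},
\[
F_+\le F(1)-R\vartheta,\qquad F_-\le F(-1)+R\vartheta .
\]
Put $j=(2\Phi-1)/(2\Phi)$. Then $j\ge T$, because $2\Phi-1\ge2t\phi(t)$. The log-sum inequality and $-\log z\ge1-z$ give
\[
M\ge-x_-\log3+1-\frac{F_++F_-/3}2\ge-x_-\log3+\frac{j+2j^2}3+\frac{R\vartheta}3 .
\]
The hypothesis on $q$ implies $x_-\log3\le0.667(1-\rho)$. Hence
\[
M-0.27\,T\rho^2\ge\frac{T+2T^2}3+\frac{R\vartheta}3-0.667(1-\cos\vartheta)-0.27\,T\cos^2\vartheta .
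\]
The right side is concave in $\vartheta\in[0,\pi/6]$ and positive at $\vartheta=0$. At $\vartheta=\pi/6$, the lower bound on $R$ in Lemma~\ref{lem:num} shows that it is at least $0.0216-0.222\,T+0.666\,T^2$. This quadratic has negative discriminant, so it is positive.
\end{proof}

\end{document}
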